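# EXACT LOWER TAILS AND THE LIMINF INTEGRAL TEST FOR INTERSECTION LOCAL TIMES

Claude

*Autonomous unpublished manuscript*

Let $\alpha([0,1]^p)$ be the mutual intersection local time of $p$ independent Brownian motions in $\mathbb R^d$, where $d\ge2$ and $p(d-2)<d$. We prove that
$$\mathbb P\{\alpha([0,1]^p)\le\varepsilon\}\sim C\varepsilon^{\theta}\qquad(\varepsilon\to0^+),\qquad 0<C<\infty.$$
The power $\theta$ is determined by the exponent for the probability that $p$ paths have no common point, and equals $5/8$ for two planar paths. We show that this probability has no logarithmic correction and that, in the plane, its exponent decreases strictly with $p$. We then obtain an integral test for the liminf behavior, for both Brownian motions and lattice random walks. The proof builds an exact renewal structure along the spatial scales.

**1. Introduction.** Let $W_1,\dots,W_p$ be independent Brownian motions in $\mathbb R^d$, started at the origin, with $p\ge2$ and
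$$d\ge2,\qquad p(d-2)<d.\tag{1.1}$$
Thus either $d=2$, or $d=3$ and $p=2$. Their intersection local time $\alpha$ is the random measure given formally by
$$\alpha(dt_1,\dots,dt_p)=\prod_{j=2}^p\delta_0(W_j(t_j)-W_1(t_1))\,dt_1\cdots dt_p;$$
see Geman, Horowitz and Rosen (1984) and Le Gall (1992). Put $\kappa=2p-d(p-1)$. Dilating space by $r$ and time by $r^2$ multiplies $\alpha$ by $r^\kappa$.

The discrete counterpart is
$$I_n=\#\{(k_1,\dots,k_p)\in[1,n]^p;\ S_1(k_1)=\cdots=S_p(k_p)\},$$
where $S_1,\dots,S_p$ are independent copies of a symmetric random walk whose steps generate $\mathbb Z^d$ and have covariance matrix $\Gamma$.

Chen (2004) found the logarithmic upper tails of $\alpha([0,1]^p)$ and $I_n$ in terms of the Gagliardo–Nirenberg constant, and deduced the law of the iterated logarithm. Park (2026) describes the paths on such upper deviations. We study the opposite end of the distribution, where the paths must avoid having common points across many scales.

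Let $\tau_j(u)=\inf\{t;\ |W_j(t)|\ge e^u\}$. Start the paths independently and uniformly on the unit sphere, and let $\bar q_u$ be the probability that the sets $W_j[0,\tau_j(u)]$, $1\le j\le p$, have empty intersection. By subadditivity, the limit
$$\varsigma=\varsigma(d,p)=-\lim_{u\to\infty}u^{-1}\log\bar q_u\tag{1.2}$$
exists in $(0,\infty)$.

For $p=2$ this is the Brownian intersection exponent. Lawler (1996) proved $\bar q_u\asymp e^{-\varsigma u}$, and Lawler, Schramm and Werner (2002) and Lawler and Vermesi (2012) obtained sharper forms. We have $\varsigma(2,2)=5/4$ [Lawler, Schramm and Werner (2001)] and $1/2<\varsigma(3,2)<1$ [see Lawler (1998)]. Klenke and Mörters (2005) showed that this exponent governs the logarithm of the lower tail of the intersection local time of two paths stopped at exit times. In dimension one, Mörters and Ortgiese (2008) found logarithmic asymptotics, and Chen and Song (2024) proved two-sided bounds of order $\varepsilon^{2/3}$ for two paths at a fixed time.

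Klenke and Mörters (2009) introduced the exponents for $p\ge3$, also for packets of paths, and extended the logarithmic lower tail to them. This case has an additional difficulty. Some of the paths may avoid one another, leaving the rest free to return to small scales. Adding a packet therefore need not change the exponent. For example, they showed that one path and a packet of two paths have exponent $2$ even after further packets of size at least two are added. For single paths, their simulations suggest a strict decrease.

QUESTION. Is the lower tail of $\alpha([0,1]^p)$ a pure power for every $(d,p)$ in (1.1)? Exactly how small do $\alpha([0,t]^p)$ and $I_n$ become along a typical realization?

Logarithmic estimates answer neither question. To our knowledge, even bounds up to constants for the lower tail were not available under (1.1), nor were such bounds for $\bar q_u$ when $p\ge3$.

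**2. Main results.** Throughout, (1.1) is assumed and $\theta=\varsigma/\kappa$.

THEOREM 2.1. *There is a constant $C(d,p)\in(0,\infty)$ such that*
$$\lim_{\varepsilon\to0^+}\varepsilon^{-\theta}\,\mathbb P\{\alpha([0,1]^p)\le\varepsilon\}=C(d,p).$$

Consequently $\mathbb E\,\alpha([0,1]^p)^{-s}<\infty$ exactly when $s<\theta$. Also, the partition function $\mathbb E\exp\{-\lambda\alpha([0,1]^p)\}$ of $p$ mutually repelling paths is asymptotic to a positive multiple of $\lambda^{-\theta}$ as $\lambda\to\infty$.

THEOREM 2.2. *There are $c,C>0$ with $ce^{-\varsigma u}\le\bar q_u\le Ce^{-\varsigma u}$ for $u\ge1$. Moreover,*
$$\tfrac54=\varsigma(2,2)>\varsigma(2,3)>\varsigma(2,4)>\cdots.$$

In the statements about random walks, assume that $\mathbb E|S_1(1)|^{2+\delta}<\infty$ for some $\delta>0$.

THEOREM 2.3. *There is $c>0$ such that, whenever $n^{-c}\le\varepsilon_n\to0$,*
$$\mathbb P\{I_n\le\varepsilon_nn^{\kappa/2}\}\sim C(d,p)\det(\Gamma)^{(p-1)\theta/2}\varepsilon_n^\theta.$$

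THEOREM 2.4. *Let $\phi$ be positive and nonincreasing on $[1,\infty)$. Almost surely,*
$$\liminf_{t\to\infty}\frac{\alpha([0,t]^p)}{t^{\kappa/2}\phi(t)}=\liminf_{n\to\infty}\frac{I_n}{n^{\kappa/2}\phi(n)}=\begin{cases}\infty,&\int_1^\infty\phi(t)^\theta\,dt/t<\infty,\\[2pt]0,&\int_1^\infty\phi(t)^\theta\,dt/t=\infty.\end{cases}$$

For two planar walks, for instance, $\liminf n^{-1}(\log n)^aI_n$ is $0$ when $a\le8/5$ and $\infty$ when $a>8/5$.

We do not compute $C(d,p)$, nor $\varsigma$ beyond the known case $d=p=2$. Theorem 2.3 covers a polynomial range of deviations but does not reach bounded values of $I_n$.

The paper is arranged as follows. Section 3 shows that paths which meet rarely produce little local time. Its main tool is a multiparameter inequality in the spirit of Cairoli's [see Khoshnevisan (2002)]. Section 4 defines *cuts*, which are scales at which the paths regenerate, by the splitting device of Athreya and Ney (1978) and Nummelin (1978). The resulting renewal relation, modeled on Kesten's (1963) relation for bridges, gives the strict inequalities.

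Section 5 uses those inequalities to show that long stretches without cuts are exponentially costly. This combines moments of avoidance probabilities, as in Lawler (1998), with an insertion argument like Kesten's pattern theorem. It plays the role of the mass gap in Chayes and Chayes (1986). Sections 6 and 7 pass to exit times and then to fixed times. Section 8 proves the integral test and the random walk results, using an approximation given in the Appendix.

**3. Intersections with little local time.** The *level* of $x$ is $\log|x|$. Write
$$\alpha_m=\alpha\Big(\prod_j[0,\tau_j(m)]\Big),\qquad\alpha_{k,m}=\alpha\Big(\prod_j[\tau_j(k),\tau_j(m)]\Big).$$
Let $\mathcal F(u)$ be generated by the paths $W_j[0,\tau_j(u)]$. We write $\mathbb P_{\mathbf y}$ for starting points $\mathbf y=(y_1,\dots,y_p)$ in the closed unit ball, and $\mathbb P_\sigma$ for independent uniform starting points on the unit sphere. Constants $c,C$ never depend on $\mathbf y$.

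We use the following standard properties of $\alpha$. It is carried by the times at which the paths coincide, and its marginals have no atoms. Its mass on a product of time intervals is a function of the corresponding pieces of the paths. Finally, $\mathbb P_\sigma\{\alpha_1>0\}>0$.

By the Poisson kernel formula, there is $C_0$ such that
$$\text{given }\mathcal F(u),\ e^{-u-1}W_j(\tau_j(u+1))\text{ has density in }[C_0^{-1},C_0]\tag{3.1}$$
with respect to the uniform law on the sphere. Put $A_m=\bigcap_{j\ge2}W_j[0,\tau_j(m)]$.

LEMMA 3.1. *Both $\mathbb P_{\mathbf y}\{\alpha_m\le1\}$ and $\mathbb P_{\mathbf y}\{A_m\text{ is polar}\}$ are at most $Ce^{-cm}$.*

PROOF. By (3.1) and scaling, $\mathbb P_{\mathbf y}\{\alpha_{k,k+1}>1\mid\mathcal F(k-1)\}\ge c$ for large $k$. Iterating over even $k$ gives the first bound. Since $\mathbb P_\sigma\{\alpha_1>0\}>0$, the set $A_1$ is nonpolar with positive probability. The same iteration gives the second bound. □

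For $\mathbf t=(t_1,\dots,t_p)$, let $\mathcal H_{\mathbf t}$ be generated by the paths $W_j[0,t_j]$.

LEMMA 3.2. *For every event $B$ and every $\eta>0$,*
$$\mathbb P_{\mathbf y}\Big(B\cap\Big\{\inf_{\mathbf t\in\mathbb Q_+^p}\mathbb P_{\mathbf y}(B\mid\mathcal H_{\mathbf t})<\eta^p\Big\}\Big)\le p\eta.$$

PROOF. Let $E^j_t$ denote conditional expectation given $W_j[0,t]$ and all the other paths in full. By independence, $E^p_{t_p}\cdots E^1_{t_1}$ is conditional expectation given $\mathcal H_{\mathbf t}$. Define
$$B_0=B,\qquad B_j=B_{j-1}\cap\Big\{\inf_{t\in\mathbb Q_+}E^j_t1_{B_{j-1}}\ge\eta\Big\}.$$
Optional stopping gives $\mathbb P_{\mathbf y}(B_{j-1}\setminus B_j)\le\eta$. Also $E^j_t1_{B_{j-1}}\ge\eta1_{B_j}$ for rational $t$. Hence $\mathbb P_{\mathbf y}(B\mid\mathcal H_{\mathbf t})\ge\eta^p1_{B_p}$ for all rational $\mathbf t$. □

LEMMA 3.3. *Stop each path at $\tau_j(m)$, where $m>0$.*

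(i) *For $x>0$ and $0<r<e^m$,*
$$\mathbb P_{\mathbf y}\{\alpha_m\le x,\text{ the paths have a common point in }B(0,e^m-r)\}\le C(x^{1/\kappa}/r)^c.$$

(ii) *Almost surely, $\alpha_m=0$ if and only if the paths have no common point.*

(iii) *Almost surely, $A_m$ is empty or nonpolar.*

PROOF. Suppose $z\in B(0,e^m-r)$ is a common point. There are rational times $t_j<\tau_j(m)$ with $|W_j(t_j)-z|\le x^{1/\kappa}$. Run the paths from these times until they leave $B(z,r)$. Lemma 3.1 and scaling give
$$\mathbb P_{\mathbf y}\{\alpha_m\le x\mid\mathcal H_{\mathbf t}\}\le C(x^{1/\kappa}/r)^c.$$
Now (i) follows from Lemma 3.2, with a smaller $c$.

Let $x\to0$ and then $r\to0$. Since distinct paths almost surely have distinct exit points, we get (ii). For (iii), apply the same argument to $W_2,\dots,W_p$ and the event that $A_m$ is polar, using the second bound of Lemma 3.1. □

Thus $\bar q_m=\mathbb P_\sigma\{\alpha_m=0\}$. The sequence $q_m=\sup_{\mathbf y}\mathbb P_{\mathbf y}\{\alpha_m=0\}$ is submultiplicative, and $\bar q_m\le q_m\le C_0^p\bar q_{m-1}$ by (3.1). Therefore
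$$q_m=e^{-\varsigma m+o(m)},\qquad q_m\ge e^{-\varsigma m},\qquad\bar q_m\ge ce^{-\varsigma m}.\tag{3.2}$$

**4. Cuts and the renewal relation.** Fix open circular cones $K_1,\dots,K_p$ with vertex $0$, whose closures meet only at $0$. Let $D_j\subset K_j$ be a closed cap of the unit sphere, centered on the axis of $K_j$. Put
$$\Sigma_k=\{e^{k-1/2}\le|x|\le e^k\}.$$
Start a Brownian motion at $x\in e^{-1/4}D_j$ and run it until it leaves the interior of $K_j\cap\Sigma_0$. Let $h_j(x,y)$, $y\in D_j$, be the density of its exit point with respect to the uniform probability on $D_j$. This function is continuous and positive. Denote its minimum by $h_j^0$. Take independent uniform variables $U_{j,k}$ on $[0,1]$.

For an integer $k\ge1$, we say that $W_j$ *enters $k$ cleanly* if the following hold.

- $W_j[0,\tau_j(k)]\cap\Sigma_k\subset K_j$.
- The point $x=e^{-k}W_j(\tau_j(k-\frac14))$ lies in $e^{-1/4}D_j$. From there the path first leaves the interior of $K_j\cap\Sigma_k$ at a point $e^ky$ with $y\in D_j$.
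- $U_{j,k}\le h_j^0/h_j(x,y)$.

Given a terminal level $m>k$, we say that $W_j$ *leaves $k$ cleanly* if, during $[\tau_j(k),\tau_j(m)]$, it stays in
$$\{|x|>e^k\}\cup(K_j\cap\{|x|>e^{k-1/2}\}).$$
The level $k$ is a *cut* if all paths enter and leave it cleanly.

At a cut there is no common point in $\Sigma_k$. Only the pieces before $\tau_j(k)$ lie inside this shell, and only the later pieces lie outside it. So $\alpha_m=\alpha_k+\alpha_{k,m}$. For the same reason, the cuts below $k$ are determined by the earlier pieces and the cuts above $k$ by the later pieces.

Let $\mathbb P_*$ be the law under which $W_j$ starts uniformly on $D_j$, independently for different $j$. The variables $U_{j,k}$ were chosen to give the following regeneration property.

(R) Given $\mathcal F(k-\frac14)$, the variables $U_{j,i}$ with $i<k$, and clean entrance of all paths at $k$, the paths after $\tau_j(k)$, rescaled by $e^{-k}$, have law $\mathbb P_*$.

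On the event of clean entrance, neither $\alpha_k$ nor the earlier cuts depend on the pieces between $\tau_j(k-\frac14)$ and $\tau_j(k)$. We may therefore factor probabilities at a cut.

Call a configuration a *bridge of length $m$* if all paths leave $0$ cleanly and enter $m$ cleanly. Set $b_0=1$ and
$$b_m=\mathbb P_*\{\text{bridge of length }m,\ \alpha_m=0\}.$$
Define $f_m$ in the same way, with the further requirement that there be no cut in $[1,m-1]$. Splitting at the first cut gives
$$b_m=\sum_{k=1}^mf_kb_{m-k},\qquad f_1>0.\tag{4.1}$$
Since $b_m\le q_m$, the series $\sum b_ms^m$ converges for $s<e^\varsigma$. Hence
$$\sum_{m\ge1}f_me^{\varsigma m}\le1.\tag{4.2}$$

LEMMA 4.1. *Let $d=2$ and $p\ge3$. Let $b_m'$ be the analogue of $b_m$ for $W_2,\dots,W_p$. If $b_m'e^{\varsigma(2,p-1)m}$ has a positive limit, then $\varsigma(2,p)<\varsigma(2,p-1)$.*

PROOF. Clearly $\varsigma(2,p)\le\varsigma(2,p-1)$. Suppose both equal $\varsigma$. Define $\tilde b_m$ and $\tilde f_m$ like $b_m$ and $f_m$, with $\alpha_m=0$ replaced by the stronger requirement $A_m=\varnothing$. These sequences also satisfy (4.1), and $\tilde f_m\le f_m$.

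By the gambler's ruin estimate for $\log|W_1|$, the path $W_1$ leaves $0$ and enters $m$ cleanly with probability at least $c/m$. Independence gives $\tilde b_m\ge cb_m'/m$. Thus $\sum\tilde b_me^{\varsigma m}=\infty$, which forces $\sum\tilde f_me^{\varsigma m}\ge1$.

On the other hand, $f_1>\tilde f_1$. Indeed, there is positive probability of a bridge of length $1$ in which $W_1$ stays in $K_1$, while the other paths avoid $K_1$ and meet between levels $0$ and $1/2$. This contradicts (4.2). □

We now argue by induction on $p$. In Sections 5 and 6 we assume that
$$p=2\quad\text{or}\quad\varsigma(2,p)<\varsigma(2,p-1).\tag{4.3}$$
Proposition 6.1(i) will supply the hypothesis of Lemma 4.1 for $p+1$ paths, closing the induction.

**5. Paths without cuts.** The first lemma shows that an extra crossing of the same scales has an exponential cost. Let
$$Z_m=\mathbb P_\sigma\{W_1[0,\tau_1(m)]\cap A_m=\varnothing\mid W_2,\dots,W_p\}.$$

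LEMMA 5.1. *There is $c_1>0$ such that $\mathbb E_\sigma Z_m^2\le Ce^{-(\varsigma+c_1)m}$.*

PROOF. Define $Z_m^*\ge Z_m$ by taking the supremum of the avoidance probability over all starting points of $W_1$ in the closed unit ball. The Markov property and (3.1) give, for $\lambda>0$ and integers $L,r\ge1$,
$$\mathbb E_\sigma(Z^*_{r(L+1)})^\lambda\le\big(C_0^{p-1}\mathbb E_\sigma(Z_L^*)^\lambda\big)^r.\tag{5.1}$$

If $A_L$ is nonpolar, the probability of hitting it before $\tau_1(L)$ is a positive superharmonic function of the starting point. It is bounded below on the closed unit ball, so $Z_L^*<1$. By Lemma 3.3(iii),
$$\limsup_{\lambda\to\infty}\mathbb E_\sigma(Z_L^*)^\lambda\le\mathbb P_\sigma\{A_L=\varnothing\}.$$
The right-hand side is $0$ if $p=2$. Otherwise it is $e^{-\varsigma(2,p-1)L+o(L)}$.

By (4.3) we can choose $\varsigma'>\varsigma$, then $L$, then $\lambda>2$, so that (5.1) yields $\mathbb E_\sigma Z_m^\lambda\le Ce^{-\varsigma'm}$. With $\gamma=1/(\lambda-1)$, Hölder's inequality gives
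$$\mathbb E_\sigma Z_m^2\le\bar q_m^{\,1-\gamma}(\mathbb E_\sigma Z_m^\lambda)^\gamma.$$
The claim follows from (3.2). □

PROPOSITION 5.2. *There is $c>0$ such that, for all integers $m,M\ge1$,*
$$\mathbb P_{\mathbf y}\{\alpha_m\le1,\text{ no cut in }[1,m-M]\}\le C_Me^{-(\varsigma+c)m}.$$

PROOF. *Step 1: returns are rare.* Take an integer $L\ge3$. Put $n=\lfloor m/L\rfloor$ and $\ell_i=m-(n-i)L$ for $i\in\mathbb Z$. Divide $W_j[\tau_j(\ell_0),\tau_j(m)]$ into *steps*, each running from a level $\ell_i$ to the first visit to $\ell_{i-1}$ or $\ell_{i+1}$. A step from $\ell_i$ to $\ell_{i+1}$ is a *crossing of block $i$*. Block $i$, $0\le i<n$, is *repeated* if some path crosses it twice. Let $R$ be the number of repeated blocks.

By rotation invariance, the directions of the steps are independent of the earlier path, and each step goes up with probability at least $1/2$. Condition on all the directions.

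From a crossing of block $i$, discard the part before its first visit to level $\ell_i+1$, and rescale by $e^{-\ell_i-1}$. By (3.1), the conditional law of what remains, given the earlier steps, is at most $2C_0$ times the law of a uniformly started Brownian motion stopped at level $L-1$. The joint law of any collection of these pieces is thus dominated by the product of these bounds.

Select the first crossing of each block by each path, and one second crossing of each repeated block. On $\{\alpha_m\le1\}$, any $p$ selected pieces in block $i$, one from each path, have rescaled intersection local time at most $e^{-\kappa\ell_i}$. As $i\to\infty$, the probability of this constraint under the reference law decreases to $\bar q_{L-1}$ for an unrepeated block. For a repeated block it decreases to $\mathbb E_\sigma Z_{L-1}^2$.

Use (3.2) and Lemma 5.1, and discard a bounded number of initial blocks. For every $\varepsilon>0$ and every sufficiently large $L$, we obtain
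$$\mathbb P_{\mathbf y}\{\alpha_m\le1\mid\text{directions}\}\le C_{\varepsilon,L}\exp\{-(\varsigma-\varepsilon)m-c_1LR\}.$$
In particular,
$$\mathbb P_{\mathbf y}\{\alpha_m\le1\}\le C_\varepsilon e^{-(\varsigma-\varepsilon)m}\qquad\text{for every }\varepsilon>0.\tag{5.2}$$
Taking $\varepsilon=c_1/40$, we can also fix $L$ for the rest of the proof so that
$$\mathbb P_{\mathbf y}\{\alpha_m\le1,\ R\ge n/20\}\le Ce^{-(\varsigma+c_1/40)m}.\tag{5.3}$$

*Step 2: many levels are good.* The *candidates* are the levels $k=\ell_i\le m-M$ with $2\le i\le n-2$ and $i\equiv2\pmod5$. There are at least $n/5-M-1$ of them.

For a candidate $k$, split $W_j[0,\tau_j(m)]$ at $\tau_j(k-1)$ and at its last visit to level $k+1$. This gives an *initial*, a *middle* and a *final* part. Let $u_j$ and $v_j$ be the endpoints of the middle part. Given $0<\eta<1/10$, we say that $k$ is

- *confined* if all middle parts stay strictly between levels $k-2L$ and $k+2L$;
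- *separated* if, for $j\ne j'$, the point $u_j$ is at distance at least $\eta e^k$ from the initial part of $W_{j'}$, and $v_j$ is at distance at least $\eta e^k$ from its final part;
- *good* if it is both confined and separated.

Suppose neither block $i-2$ nor block $i+1$ is repeated. Then $k=\ell_i$ is confined, and no path returns to level $k+L$ after reaching $k+2L$. If $k$ is not separated, then separation already fails when computed from the pieces $W_j[\tau_j(k-2),\tau_j(k+2L)]$ alone. Call this last event $N_k$.

Points are polar and the paths are independent. So (3.1) and scaling give
$$\mathbb P_{\mathbf y}\{N_k\mid\mathcal F(k-3)\}\le\delta(\eta),\qquad\delta(\eta)\to0\quad(\eta\to0).$$
The time intervals used for different candidates are disjoint. The probability that at least $n/20$ of the $N_k$ occur is therefore at most $2^n\delta(\eta)^{n/20}$. Fix $\eta$ so that this is at most $Ce^{-(\varsigma+1)m}$.

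Each repeated block affects at most one candidate. Let $\mathcal A$ be the set of good candidates. Together with (5.3), we have shown
$$\mathbb P_{\mathbf y}\{\alpha_m\le1,\ |\mathcal A|<n/10-M-1\}\le Ce^{-(\varsigma+c)m}.\tag{5.4}$$

*Step 3: inserting cuts.* Say that a good candidate $k$ has a *bypass* if

(a) the middle part of each $W_j$ lies in $\{e^{k-1}<|x|<e^{k+1}\}\cup B(u_j,\eta e^k/3)\cup B(v_j,\eta e^k/3)$;

(b) the middle parts of $W_1$ and $W_2$ are disjoint;

(c) $k$ is a cut.

With a bypass, no common point of the $p$ paths lies on a middle part. In the open annulus in (a), this follows from (b). In the small balls outside that annulus, it follows from separation. Hence $\alpha_m$ equals the local time $\alpha^{\rm out}$ produced by the initial and final parts. In all cases $\alpha^{\rm out}\le\alpha_m$.

Let $\mathcal G$ be generated by the initial and final parts and the variables $U_{j,k'}$ with $k'\ne k$. We use the last-exit decomposition [Meyer, Smythe and Walsh (1972)]. Given $\mathcal G$, the middle parts are independent. The $j$th has the normalized Green measure on Brownian paths from $u_j$ to $v_j$ in $B(0,e^m)$.

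Rescale by $e^{-k}$. Before normalization, the confined paths have total mass equal to the Green function of a fixed annulus at $(u_j,v_j)$. This is bounded above.

For separated data, the mass of bypasses is bounded below. To see this, join each $u_j$ to $v_j$ by a smooth arc of increasing modulus that follows the axis of $K_j$ through $\Sigma_k$. Choose the first two arcs disjoint. Their lengths can be bounded above and their mutual distance below in terms of $\eta$. Paths that follow these arcs closely have Green measure bounded below. They satisfy (a)–(c), provided the conditions on $U_{j,k}$ hold, and those conditions have probability bounded below.

Thus there is $c_2>0$, independent of $k$ and $m$, such that for separated data
$$\mathbb P_{\mathbf y}\{\text{bypass at }k\mid\mathcal G\}\ge c_2\,\mathbb P_{\mathbf y}\{k\text{ is confined}\mid\mathcal G\}.\tag{5.5}$$

Let $\mathcal B\subset\mathcal A$ be the set of good candidates with a bypass, and put
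$$w(A,B)=\mathbb P_{\mathbf y}\{\alpha_m\le1,\ \mathcal A=A,\ \mathcal B=B\}.$$
When $k$ is confined, $\mathcal G$ determines whether any other candidate is good or has a bypass. This is because candidates are at least $5L$ levels apart. The event $\{\alpha^{\rm out}\le1\}$ and the separation of $k$ are also determined by $\mathcal G$. So (5.5) gives
$$w(A,B\cup\{k\})\ge c_2\,w(A,B)\qquad(k\in A\setminus B).$$
It follows that $\sum_Bw(A,B)\ge(1+c_2)^{|A|}w(A,\varnothing)$.

If there is no cut in $[1,m-M]$, then $\mathcal B=\varnothing$. Summing over $A$ and using (5.4), we bound the probability in the proposition by
$$Ce^{-(\varsigma+c)m}+(1+c_2)^{-(n/10-M-1)}\,\mathbb P_{\mathbf y}\{\alpha_m\le1\}.$$
Apply (5.2) with $\varepsilon<\log(1+c_2)/(10L)$. □

**6. Asymptotics at exit times.** For an integer $M\ge1$, let $Y^{m,M}$ denote the $p$ rescaled paths
$$t\mapsto e^{-m}W_j(\tau_j(m-M)+e^{2m}t),\qquad t\ge0.$$

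PROPOSITION 6.1. *The following hold along integer $m$.*

(i) *$b_me^{\varsigma m}$ has a positive limit.*

(ii) *$\mathbb P_{\mathbf y}\{\alpha_m\le1\}\le Ce^{-\varsigma m}$, and for paths started at the origin, $\mathbb P\{\alpha_m\le1\}\ge ce^{-\varsigma m}$.*

(iii) *For every $M$ and every measurable set $H$ of paths, $e^{\varsigma m}\mathbb P\{\alpha_m\le1,\ Y^{m,M}\in H\}$ converges as $m\to\infty$.*

PROOF. Put $\hat b_m=e^{\varsigma m}b_m$ and $\hat f_m=e^{\varsigma m}f_m$. By (4.1) and (4.2), $\hat b_m\le1$. By Proposition 5.2, $\hat f_m\le Ce^{-cm}$.

Fix any law of the starting points in the closed unit ball, and let
$$v(m)=e^{\varsigma m}\mathbb P\{\alpha_m\le1,\text{ all paths enter }m\text{ cleanly}\}.$$
Let $a(m)$ be the contribution of configurations which either have no cut in $[1,m-1]$, or produce positive local time after their last cut. Factoring at the last cut gives
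$$v(m)=a(m)+\sum_{k<m}v(k)\hat f_{m-k},\qquad\text{so}\qquad v(m)=\sum_{k\le m}a(k)\hat b_{m-k}.\tag{6.1}$$
It also gives $a(m)\le Ce^{-cm}+\sum_{k<m}v(k)\delta(k,m-k)$, where
$$\delta(k,i)=e^{\varsigma i}\,\mathbb P_*\{\text{bridge of length }i\text{ without cuts in }[1,i-1],\ 0<\alpha_i\le e^{-\kappa k}\}.$$

All common points of a bridge of length $i$ lie in $B(0,e^{i-1/2})$. Proposition 5.2 and Lemma 3.3(i) therefore show that
$$\delta(k,i)\le C\min\{e^{-ci},e^{\varsigma i-ck}\}.$$
So $\sum_i\delta(k,i)\le Ce^{-c'k}$ for some $c'>0$. By (6.1),
$$v(m)\le\sum_{k\le m}a(k)\le C+C\sum_{k<m}e^{-c'k}v(k).$$
The discrete Gronwall inequality shows that $v$ is bounded and $a$ is summable, uniformly in the starting law. Another decomposition at the last cut gives
$$e^{\varsigma m}\mathbb P\{\alpha_m\le1\}\le Ce^{-cm}+C\sum_{k<m}v(k)e^{-c(m-k)}.\tag{6.2}$$
This proves the upper bound in (ii).

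Suppose $\sum\hat f_m<1$. Then $\hat b_m\to0$, so $v(m)\to0$ by (6.1). For uniform starting points, (6.2) then gives $e^{\varsigma m}\bar q_m\to0$, contrary to (3.2). Hence $\sum\hat f_m=1$. Since $\hat f_1>0$ and $\mu=\sum m\hat f_m<\infty$, the renewal theorem gives $\hat b_m\to1/\mu$. This proves (i), and also
$$v(m)\to V=\mu^{-1}\sum_ka(k).$$

For paths started at the origin, $a(1)=v(1)>0$. Indeed, by scaling, with positive probability the paths exit a sufficiently small ball in the directions $D_j$, having produced local time at most $1$. Each exit point lies off the other paths. With positive probability they then proceed along thin radial tubes, produce no new common point, and enter level $1$ cleanly. So $V>0$, which gives the lower bound in (ii).

For (iii), factor at the last cut $k\le m-M$ and put $i=m-k$. Configurations with no such cut contribute $O(e^{-cm})$. Those with positive local time after this cut contribute at most
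$$C\sum_{i\ge M}\min\{C_Me^{-ci},\ e^{\varsigma i}\mathbb P_*\{0<\alpha_i\le e^{-\kappa(m-i)}\}\},$$
which tends to $0$ by dominated convergence. The remaining contribution is $\sum_{M\le i<m}v(m-i)g(i)$, where
$$g(i)=e^{\varsigma i}\mathbb P_*\{\text{all paths leave }0\text{ cleanly, no cut in }[1,i-M],\ \alpha_i=0,\ Y^{i,M}\in H\}.$$
Since $g(i)\le C_Me^{-ci}$, this converges to $V\sum_ig(i)$. □

PROOF OF THEOREM 2.2. Lemma 4.1 and Proposition 6.1(i) establish (4.3) for every $p$, by induction. The bounds on $\bar q_u$ follow from (3.2), Proposition 6.1(ii) and monotonicity in $u$. □

**7. Fixed times: proof of Theorem 2.1.** Put
$$E(s)=\{\alpha([0,e^{2s}]^p)\le1\},\qquad\psi(s)=e^{\varsigma s}\mathbb P(E(s)).$$
By scaling, it suffices to show that $\psi$ has a finite positive limit.

*Lower bound.* Given $\mathcal F(n)$, the probability that some path goes from level $n$ to level $n+K$ in time less than $e^{2n}$ is at most $C\exp\{-ce^{2K}\}$. By Proposition 6.1(ii), we can fix an integer $K_0$ so large that
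$$\mathbb P\{\alpha_{n+K_0}\le1,\ \min_j\tau_j(n+K_0)\ge e^{2n}\}\ge ce^{-\varsigma n}\qquad(n\ge1).\tag{7.1}$$
This event is contained in $E(n)$. Hence $\liminf\psi>0$.

*Upper bound.* Fix $r\in\mathbb R$ and a large integer $K$, and put $m=n-K$. Let $G$ be the event that, for all $j$,
$$\tau_j(0)\le e^n\quad\text{and}\quad\tau_j(i)-\tau_j(i-1)\le e^{n+i}\quad(1\le i\le m).$$
On $G$ we have $\tau_j(m)\le2e^{2n-K}$. Thus $E(n+r)\cap G\subset\{\alpha_m\le1\}$ when $K$ is large.

On $E(n+r)\setminus G$, let $i$ be the first index at which one of these inequalities fails. If $i\ge2$, then $\alpha_{i-1}\le1$. The exponential tail of exit times and Proposition 6.1(ii) give
$$e^{\varsigma n}\mathbb P(E(n+r)\setminus G)\le C\sum_{i=0}^{n-K}e^{\varsigma(n-i)}\exp\{-ce^{n-i}\}\le\epsilon(K),\tag{7.2}$$
where $\epsilon(K)\to0$ as $K\to\infty$. In particular, $\psi$ is bounded.

*Comparison at nearby times.* Fix $r'<r$ and put $t'=e^{2(n+r')}$. For an integer $M\ge1$, let $X$ be the $\alpha$-measure of
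$$\Big\{\mathbf t\in\prod_j[\tau_j(m-M),\tau_j(m-M)+t'];\ |W_1(t_1)|>e^{m-M}\Big\}.$$
The event $\{X=0\}$ has the form $\{Y^{m,M}\in H\}$, with $H$ independent of $n$. By Proposition 6.1(iii), the limit
$$\Lambda=\lim_ne^{\varsigma n}\mathbb P\{\alpha_m\le1,\ X=0\}$$
exists.

For large $K$, the event $E(n+r)\cap G$ implies $\alpha_m\le1$ and $X\le1$. By (3.1) and scaling, $\mathbb P\{0<X\le1\mid\mathcal F(m-M-1)\}\to0$ uniformly as $n\to\infty$. Hence $\mathbb P\{\alpha_m\le1,\ 0<X\le1\}=o(e^{-\varsigma n})$, and (7.2) gives
$$\limsup_ne^{\varsigma n}\mathbb P(E(n+r))\le\Lambda+\epsilon(K).$$

Conversely, suppose $\alpha_m\le1$ and $X=0$. Suppose also that no path returns to level $m-M$ within time $t'$ after $\tau_j(m)$. Then all local time produced in $[0,t']^p$ is already counted in $\alpha_m$, so $E(n+r')$ holds.

Given $\mathcal F(m)$, the probability of such a return is at most some $\pi(K,M)$. For fixed $K$, this tends to $0$ as $M\to\infty$, because points are polar. Therefore
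$$\Lambda\le\liminf_ne^{\varsigma n}\mathbb P(E(n+r'))+Ce^{\varsigma K}\pi(K,M).$$
Letting $M\to\infty$ and then $K\to\infty$, we obtain the case $\omega=1$ of
$$\limsup_ne^{\varsigma n\omega}\mathbb P(E(n\omega+r))\le\liminf_ne^{\varsigma n\omega}\mathbb P(E(n\omega+r'))\qquad(r'<r).\tag{7.3}$$

*Absence of oscillation.* The arguments so far apply equally when levels are measured in base $e^{\sqrt2}$. So (7.3) also holds for $\omega=\sqrt2$. The probability $\mathbb P(E(s))$ is nonincreasing in $s$, and (7.3) therefore has the following consequence for either value of $\omega$. If $s_i,s_i'\to\infty$, if $s_i-s_i'\to\delta>0$ modulo $\omega$, and if $\psi(s_i)$ and $\psi(s_i')$ converge, then
$$\lim\psi(s_i)\le e^{\varsigma\delta}\lim\psi(s_i').$$

Choose $s_i$ and $s_i'$ realizing $\limsup\psi$ and $\liminf\psi$. The positive integers are dense modulo $\sqrt2$. So there are $s_i''\to\infty$ with $s_i-s_i''\equiv\delta$ modulo $1$ and $s_i''-s_i'\to\delta$ modulo $\sqrt2$. Passing to a subsequence and applying the last inequality twice gives
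$$\limsup\psi\le e^{2\varsigma\delta}\liminf\psi.$$
Let $\delta\to0$. □

**8. The integral test and random walks.** Write $\beta_t=t^{-\kappa/2}\alpha([0,t]^p)$. For $2^k\le t\le2^{k+1}$, monotonicity gives
$$\beta_t/\phi(t)\ge2^{-\kappa/2}\beta_{2^k}/\phi(2^k).\tag{8.1}$$
So whether the liminf is $0$ or $\infty$ can be decided along dyadic times. The same is true for $I_n$.

PROOF OF THEOREM 2.4 FOR BROWNIAN MOTIONS. If the integral converges, Theorem 2.1 gives $\sum_k\mathbb P\{\beta_{2^k}\le K\phi(2^k)\}<\infty$ for every $K$. The Borel–Cantelli lemma and (8.1) show that the liminf is infinite.

Suppose the integral diverges, and put
$$\tilde\phi(t)=\phi(t)\Big(1+\int_1^t\phi(s)^\theta\,\frac{ds}s\Big)^{-1/\theta}.$$
This function is nonincreasing, tends to $0$, is $o(\phi)$, and still has a divergent integral. For large $n$, define
$$l_n=\lceil\kappa^{-1}\log(1/\tilde\phi(e^{2n}))\rceil,\qquad F_n=\{\alpha_n\le e^{\kappa(n-l_n)},\ \min_j\tau_j(n)\ge e^{2(n-K_0)}\}.$$
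By scaling and (7.1), $\mathbb P(F_n)\ge ce^{-\varsigma l_n}$. Hence $\sum\mathbb P(F_n)=\infty$.

For $n<n'$, apply Proposition 6.1(ii) from the level $\max\{n,n'-l_{n'}\}$. This gives
$$\mathbb P(F_n\cap F_{n'})\le C\,\mathbb P(F_n)\big(\mathbb P(F_{n'})+e^{-\varsigma(n'-n)}\big).$$
By the Kochen–Stone lemma, $F_n$ occurs infinitely often with positive probability. On $F_n$ we have $\beta_t\le e^{\kappa K_0}\tilde\phi(t)$ at $t=e^{2(n-K_0)}$. So the event $F=\{\liminf\beta_t/\phi(t)=0\}$ has positive probability.

The map $W(\cdot)\mapsto2^{-1/2}W(2\,\cdot)$ preserves Wiener measure and is ergodic. It replaces $\beta_t$ by $\beta_{2t}$. Since $\phi$ is nonincreasing, it maps $F$ into itself. Therefore $\mathbb P(F)=1$. □

PROOFS FOR RANDOM WALKS. Use the coupling in Lemma A.1. Theorem 2.3 follows from Theorem 2.1 once its exponent $c$ is chosen so small that the errors in that lemma are $o(\varepsilon_n)$ and $o(\varepsilon_n^\theta)$, respectively.

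The Brownian integral test gives $\beta_t\ge(\log t)^{-2/\theta}$ eventually. Lemma A.1 and the Borel–Cantelli lemma then imply
$$I_{2^k}\sim\det(\Gamma)^{-(p-1)/2}\alpha([0,2^k]^p)\qquad\text{a.s.}$$
By (8.1) and its analogue for $I_n$, Theorem 2.4 holds for the walks. □

## APPENDIX

LEMMA A.1. *The walks and the Brownian motions can be coupled so that, for some $c>0$ and all $n$,*
$$\mathbb P\big\{|I_n-\det(\Gamma)^{-(p-1)/2}\alpha([0,n]^p)|>n^{\kappa/2-c}\big\}\le Cn^{-c}.$$

PROOF. Under $2+\delta$ moments, the multidimensional invariance principle holds with a polynomial rate in the Prokhorov distance [Einmahl (1987)]. Apply this on independent dyadic time blocks. With $X_j=\Gamma^{1/2}W_j$, we obtain one coupling and some $c_0>0$ such that
$$\mathbb P\Big\{\max_j\sup_{t\le n}|S_j(\lceil t\rceil)-X_j(t)|>n^{1/2-c_0}\Big\}\le Cn^{-c_0}.\tag{A.1}$$
The intersection local time of the $X_j$ is $\det(\Gamma)^{-(p-1)/2}\alpha$.

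Let $L_j(x)=\#\{1\le k\le n;\ S_j(k)=x\}$. For $\mathbf z\in(\mathbb Z^d)^p$, put $I_n(\mathbf z)=\sum_x\prod_jL_j(x+z_j)$. We first show that
$$\mathbb E|I_n(\mathbf z)-I_n|^2\le Cn^\kappa(\rho/\sqrt n)^c\qquad\big(\max_j|z_j|\le2\rho,\ 1\le\rho\le\sqrt n\big).\tag{A.2}$$

With $Q(x,y)=\mathbb EL_1(x)L_1(y)$, we have
$$\mathbb EI_n(\mathbf z)I_n(\mathbf z')=\sum_{x,y}\prod_jQ(x+z_j,y+z_j').$$
By Hölder's inequality, the left-hand side of (A.2) is at most
$$C\|Q\|_p^{p-1}\sup_{|z|,|z'|\le2\rho}\|Q(\cdot+z,\cdot+z')-Q\|_p.\tag{A.3}$$

Let $\varphi$ be the characteristic function of a step, which is real. Put $g(\xi)=\min\{n,\operatorname{dist}(\xi,2\pi\mathbb Z^d)^{-2}\}$. Ordering the two times writes the Fourier transform of $Q$ as a sum of two terms. After a change of variables, each is bounded in modulus by a sum of the form
$$\Big|\sum_{i,k\ge0,\ i+k\le n'}\varphi(\xi)^i\varphi(\xi')^k\Big|\le C\big(g(\xi)g(\xi')+g(2\xi)+g(2\xi')\big),\qquad n'\le n.$$
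To check this inequality when both values of $\varphi$ are nonnegative, use $1-\varphi(\xi)\ge c\operatorname{dist}(\xi,2\pi\mathbb Z^d)^2$. When one is negative, sum its alternating series first and use $1-\varphi(2\xi)\le4(1-|\varphi(\xi)|)$.

Let $p'=p/(p-1)$. Condition (1.1) says that $2p'>d$. So, on $[-\pi,\pi]^d$ and for small $c>0$,
$$\|g\|_{p'}\le Cn^{\kappa/(2p)},\qquad\big\||\xi|^cg\big\|_{p'}\le Cn^{\kappa/(2p)-c/2}.$$
By the Hausdorff–Young inequality, $\|Q\|_p\le Cn^{\kappa/p}$, and the supremum in (A.3) is at most $Cn^{\kappa/p}(\rho/\sqrt n)^c$. This proves (A.2), as well as $\mathbb EI_n^2\le Cn^\kappa$. The same calculation on $\mathbb R^d$ proves both bounds for the $X_j$; no alternating terms occur there.

Take a smooth probability density $\chi$ supported in the unit ball, and put $\chi_\rho=\rho^{-d}\chi(\cdot/\rho)$. For paths $x_1,\dots,x_p$, define
$$\Theta(x_1,\dots,x_p)=\int_{\mathbb R^d}\prod_j\Big(\int_0^n\chi_\rho(x_j(t)-y)\,dt\Big)dy.$$
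For the $X_j$, this is an average of shifted intersection local times, with shifts of size at most $2\rho$. For the walks it is a weighted sum of the $I_n(\mathbf z)$, with nonnegative weights of total mass $1+O(1/\rho)$.

Take $\rho=n^{1/2-\gamma}$ with $\gamma>0$ small. By (A.2), in each case $\Theta$ differs from the intersection local time by $O(n^{\kappa/2-c\gamma})$ in $L^2$. Outside the event in (A.1), the two values of $\Theta$ differ by at most
$$Cn^p\rho^{-d(p-1)-1}n^{1/2-c_0}=Cn^{\kappa/2-c_0+\gamma(d(p-1)+1)}.$$
Choose $\gamma<c_0/(d(p-1)+1)$ and apply Chebyshev's inequality. □
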